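\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The escaping set of the exponential is connected]
 {A short proof that the escaping set of the exponential is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short, self-contained proof of Rempe's theorem that the escaping
 set of $z\mapsto\exp(z)+a$ is connected for every real $a>-1$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of an entire function $f$ is
\[ I(f)=\{z\in\C: f^n(z)\to\infty\}. \]
Its systematic study began with Eremenko \cite{E}; see \cite{BR} for a survey.
Already for the maps $\exp(z)+a$ with real $a$, its topology depends strongly
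on the parameter. When $a<-1$, it has uncountably many components, all of them
curves. Rempe \cite{R1} discovered that these curves can no longer be separated
from each other when $a>-1$.

\begin{thm}[Rempe] \label{thm:main}
 For every real number $a>-1$, the map $f(z)=\exp(z)+a$ has a connected
 escaping set.
\end{thm}

We know of two earlier proofs. The one in \cite{R1} builds a dense connected
subset of $I(f)$ in stages. It starts with a sequence of curves studied by
Devaney \cite{D}, identifies their Hausdorff limit and deduces that their union
is connected. Reflections and translates of this union are then glued together,
and an induction attaches their iterated preimages. Finally, density comes from
Montel's theorem and the inclusion of $I(f)$ in the Julia set \cite{EL}. The
proof in \cite{R2}, which develops an argument of Jarque \cite{J}, covers many
complex parameters as well. It analyses closed connected sets that separate the
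plane, and relies on the theory of dynamic rays \cite{SZ}.

Our proof does not build a dense connected set, and it quotes no result from
complex dynamics or plane topology. Suppose that $I(f)$ splits into two
relatively open parts. Among the points that are real after $n$ steps, take a
closest pair from different parts. These two points have a common itinerary
with respect to the horizontal strips of height $\pi$. But pulling back the
edges of the strips along an itinerary gives curves in $I(f)$ that approach
\emph{every} escaping point with this itinerary, so the two points cannot be
separated. The same pullback also supplies the density statement that we need.

Itineraries for exponential maps go back to Devaney and Krych \cite{DK}, and we
allow orbits to meet the edges of the strips as in \cite[Section 2]{R2}. The
one estimate that we use is a standard contraction argument. For a constant
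itinerary next to the real axis, it produces Devaney's curves, and it is then
essentially the argument of \cite[Proposition 2.1]{R1}. A similar pullback is
used to prove density in \cite[Section 2.1]{BR}. What is new here is the
reduction of the theorem to a single pair of points with a common itinerary.

\subsection*{Basic notation.}
We write $\cl{X}$ for the closure of $X$ in $\C$, and $\dist$ for Euclidean
distance. A \emph{half plane} always means the open upper or the open lower
half plane.

\section{Itineraries}

From now on, $f(z)=\exp(z)+a$ with $a>-1$. Since $f(x)\geq x+(1+a)$ for real
$x$, the real axis is mapped into itself and belongs to $I(f)$. Hence the sets
\[ E_n:=f^{-n}(\R)\qquad (n\geq 1) \]
are closed in $\C$ and satisfy $E_1\subset E_2\subset\dots\subset I(f)$.

The set $E_1$ consists of the lines $\{\im z=k\pi\}$, $k\in\Z$. We call the
components of $\C\setminus E_1$ \emph{strips}. If $S$ is a strip, then $f(S)$
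is a half plane, and $f:\cl{S}\to\cl{f(S)}\setminus\{a\}$ is a homeomorphism
whose inverse is a branch of $\log(w-a)$.

An \emph{itinerary} is a sequence $S_0,S_1,\dots$ of strips with
$S_{j+1}\subset f(S_j)$ for all $j$. A point $z$ \emph{follows} this itinerary
if $f^j(z)\in\cl{S_j}$ for all $j$. Every point follows at least one itinerary.
Indeed, the $S_j$ can be chosen one after another, because $\cl{f(S_j)}$ is the
union of the closures of the strips contained in $f(S_j)$.

\begin{prop}[Curves along an itinerary] \label{prop:curves}
 For every itinerary, there are curves $\gamma_m\subset E_{m+1}$, $m\geq 1$,
 such that $\dist(z,\gamma_m)\to 0$ for every $z\in I(f)$ that follows this
 itinerary.
\end{prop}

\begin{proof}
 Let $L_j$ be the inverse of $f|_{\cl{S_j}}$. Choose a boundary line
 $\ell_m\neq\R$ of $S_m$, and set
 \[ \gamma_m:=L_0\circ\dots\circ L_{m-1}(\ell_m). \]
 This is defined because $\ell_m\subset f(S_{m-1})$ and, for $j\geq 1$, the map
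 $L_j$ takes $f(S_j)$ onto $S_j\subset f(S_{j-1})$. As
 $f^m(\gamma_m)=\ell_m\subset E_1$, we have $\gamma_m\subset E_{m+1}$.

 Let $z\in I(f)$ follow the itinerary, and write $z_j:=f^j(z)$, so that
 $L_j(z_{j+1})=z_j$. Choose $N\geq 1$ with $|z_j-a|\geq\pi+2$ for all
 $j\geq N$, and consider the convex sets
 \[ K_j:=\{w\in\cl{S_j}: |w-z_j|\leq\pi\}. \]
 For $j\geq N$, the map $L_j$ is defined on $K_{j+1}$ and satisfies
 $|L_j'(w)|=1/|w-a|\leq 1/2$ there. So it at least halves distances on
 $K_{j+1}$, and in particular maps $K_{j+1}$ into $K_j$.

 Since $S_m$ has height $\pi$, there is a point $w_m\in\ell_m\cap K_m$. For
 $m>N$, we obtain
 \[ |L_N\circ\dots\circ L_{m-1}(w_m)-z_N|\leq 2^{N-m}\pi. \]
 By continuity of $L_0,\dots,L_{N-1}$, the points
 $L_0\circ\dots\circ L_{m-1}(w_m)\in\gamma_m$ converge to $z$.
\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
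 Suppose that $I(f)$ is the disjoint union of two nonempty, relatively open
 sets $A$ and $B$. By Proposition \ref{prop:curves}, $\bigcup_n E_n$ is dense
 in $I(f)$, so some $E_n$ meets both $A$ and $B$. The sets $A\cap E_n$ and
 $B\cap E_n$ are closed in $E_n$, and hence in $\C$. Within a closed disk that
 meets both of them, choose $p\in A\cap E_n$ and $q\in B\cap E_n$ with $|p-q|$
 minimal. The open segment $\sigma$ from $p$ to $q$ is disjoint from $E_n$,
 since a point of $\sigma\cap E_n$ could replace either $p$ or $q$.

 We claim that $p$ and $q$ follow a common itinerary. For $j<n$, the connected
 set $f^j(\sigma)$ is disjoint from $E_1$, so it lies in a strip $S_j$, and
 $f^j(p),f^j(q)\in\cl{S_j}$. If $j+1<n$, then $S_{j+1}$ meets the half plane
 $f(S_j)$ and is thus contained in it. For all $j\geq n$, let $S_j$ be the
 strip in $f(S_{n-1})$ that borders on the real axis. This strip is contained
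 in its own image, and its closure contains the real numbers $f^j(p)$ and
 $f^j(q)$. The claim follows.

 Let $(\gamma_m)$ be the curves that Proposition \ref{prop:curves} provides for
 this itinerary. For large $m$, the connected set $\gamma_m\subset I(f)$ passes
 close to both $p$ and $q$, and therefore meets both $A$ and $B$. This is a
 contradiction.
\end{proof}

The curves $\gamma_m$ only approach $p$ and $q$, and in general no curve in
$I(f)$ joins the two points. Indeed, every path component of $I(f)$ is nowhere
dense in $I(f)$ \cite[Proposition 3.2]{R1}.

\begin{thebibliography}{DK}

\bibitem[BR]{BR}
Walter Bergweiler and Lasse Rempe, \emph{The escaping set in transcendental
dynamics}, 2025, arXiv:2507.11370.

\bibitem[D]{D}
Robert L. Devaney, \emph{Knaster-like continua and complex dynamics}, Ergodic
Theory Dynam. Systems \textbf{13} (1993), no.~4, 627--634.

\bibitem[DK]{DK}
Robert L. Devaney and Micha{\l} Krych, \emph{Dynamics of $\exp(z)$}, Ergodic
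Theory Dynam. Systems \textbf{4} (1984), no.~1, 35--52.

\bibitem[E]{E}
Alexandre \`E. Eremenko, \emph{On the iteration of entire functions}, Dynamical
systems and ergodic theory (Warsaw, 1986), Banach Center Publ., vol.~23, PWN,
Warsaw, 1989, pp.~339--345.

\bibitem[EL]{EL}
Alexandre \`E. Eremenko and Mikhail Yu. Lyubich, \emph{Dynamical properties of
some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42}
(1992), no.~4, 989--1020.

\bibitem[J]{J}
Xavier Jarque, \emph{On the connectivity of the escaping set for complex
exponential Misiurewicz parameters}, Proc. Amer. Math. Soc. \textbf{139}
(2011), 2057--2065, arXiv:1006.0222.

\bibitem[R1]{R1}
Lasse Rempe, \emph{The escaping set of the exponential}, Ergodic Theory Dynam.
Systems \textbf{30} (2010), 595--599, arXiv:0812.1768. (Statements are numbered
as in the arXiv version.)

\bibitem[R2]{R2}
Lasse Rempe, \emph{Connected escaping sets of exponential maps}, Ann. Acad.
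Sci. Fenn. Math. \textbf{36} (2011), 71--80, arXiv:0910.4680.

\bibitem[SZ]{SZ}
Dierk Schleicher and Johannes Zimmer, \emph{Escaping points of exponential
maps}, J. London Math. Soc. (2) \textbf{67} (2003), no.~2, 380--400.

\end{thebibliography}

\end{document}
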